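\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{mdframed}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\LS}{\textsf{L}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\StabGIG}{\textup{\textsc{StabGIG}}}
\newcommand{\Pb}[3]{\begin{center}\fbox{\begin{minipage}{0.94\textwidth}
\textsc{#1}\\ \textbf{Input}: #2\\ \textbf{Question}: #3
\end{minipage}}\end{center}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\title{Short Hardness Proofs for Geometric Intersection Graphs\\ Stabbed by a Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakraborty, Gajjar \& Rusu (Theor.\ Comput.\ Sci., 2024) proved that it is $\NP$-complete to recognize \emph{grounded \LS-graphs}, the intersection graphs of \LS-shapes hanging from a horizontal line. Their proof rests on the hardness of recognizing stick graphs, which is established by a long case analysis. We give a short, self-contained reduction directly from \textsc{3-Sat}. It uses no stick graphs and never lists the representations of a gadget.

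The same authors proved that it is $\NP$-complete to recognize \emph{stabbable grid intersection graphs}, even among apex graphs of large girth. We shorten that proof as well, by drawing all edges with one formula. The result holds for every even girth $g\geq 6$.
\end{abstract}

\section{Introduction}

The recognition problem for a class of geometric intersection graphs asks whether the vertices of an input graph can be drawn as objects of a prescribed kind, so that exactly the adjacent pairs meet. Hardness proofs for such problems tend to be long, because they determine all the drawings of several gadgets. This paper gives short proofs for two classes in which all the objects meet a common line.

An \emph{\LS-shape} starts at a point called its \emph{anchor}, goes straight down, and then turns to the right. A \emph{grounded \LS-graph} is the intersection graph of \LS-shapes anchored on one horizontal line. The class goes back to McGuinness~\cite{mcg}. Jel{\'\i}nek \& T{\"o}pfer~\cite{jt} characterized it by vertex orders that avoid two patterns, and asked how hard it is to recognize. Chakraborty, Gajjar \& Rusu~\cite{cgr} gave the answer.

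\begin{mdframed}
\begin{theorem}[\cite{cgr}]\label{thm:L}
It is $\NP$-complete to decide whether a graph is a grounded \LS-graph.
\end{theorem}
\end{mdframed}

The only earlier proof we know has two stages. Rusu~\cite{rusu} reduces \textsc{Monotone 1-in-3 Sat} to the recognition of stick graphs, using order, variable, clause and transmission gadgets and a case study of their representations. Stick graphs are then reduced to grounded \LS-graphs in~\cite{cgr}, by converting between the two kinds of drawings and classifying the representations of a ten-vertex gadget.

We replace both stages by one reduction from \textsc{3-Sat}. Most of its edges are defined by comparing pairs of integers. An unsatisfied clause forces four shapes to be each deeper than the next in a cycle, which is impossible. Two ideas are borrowed. Substituting a graph for a vertex, in order to control the side from which its neighbours arrive, comes from~\cite{cgr}; we show in a few lines that a $5$-cycle suffices. Fixing the order of the variables and of the clauses, so that all incidental crossings are known in advance, is done in~\cite{rusu}. Unlike there, we need not prove that every representation follows this order.

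A \emph{grid intersection representation} of a graph uses horizontal and vertical segments, parallel segments being disjoint. If some line meets all the segments, the graph is a \emph{stabbable grid intersection graph} (\StabGIG). Chaplick, Felsner, Hoffmann \& Wiechert~\cite{cfhw} introduced this class and raised its recognition problem, which was also settled in~\cite{cgr}.

\begin{mdframed}
\begin{theorem}[\cite{cgr}]\label{thm:stab}
It is $\NP$-complete to decide whether a graph is a \StabGIG.
\end{theorem}
\end{mdframed}

Here we keep the reduction used in~\cite{cgr}, which is due to Chakraborty \& Gajjar~\cite{cg}, and simplify its analysis. The drawing in~\cite{cgr} distinguishes three kinds of edges and passes through two auxiliary graphs. By placing the vertex segments differently, we can draw every edge in the same way. The only results that we use without proof are the $\NP$-hardness of \textsc{3-Sat} and, for Theorem~\ref{thm:stab}, that of a Hamiltonian path problem on planar graphs.

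\medskip\noindent\textbf{Organisation:} Section~\ref{sec:L} proves Theorem~\ref{thm:L} and Section~\ref{sec:stab} proves Theorem~\ref{thm:stab}. Section~\ref{sec:conc} closes with a question.

\medskip\noindent\textbf{Notations:} Graphs are finite and simple, and $[n]=\{1,\ldots,n\}$. The negation of a literal $\ell$ is $\bar\ell$.

\section{Proof of Theorem~\ref{thm:L}}\label{sec:L}

We describe the shape of a vertex $v$ by the abscissa $x(v)$ of its anchor, the \emph{depth} $d(v)>0$ of its horizontal segment below the ground line, and the abscissa $r(v)\geq x(v)$ at which that segment ends. Two shapes meet if and only if they can be named $u$ and $v$ so that
\begin{equation}\label{eq:meet}
x(u)\leq x(v)\leq r(u)\qquad\text{and}\qquad d(u)\leq d(v).
\end{equation}

Call a representation of an $N$-vertex graph \emph{normal} if $x$ and $d$ are bijections onto $[N]$ and every $r(v)-\frac12$ lies in $[N]$. Any representation can be made normal, as follows. Replace the anchors by their ranks, breaking ties by depth, and the depths by their ranks, breaking ties by anchor. Break any remaining ties by one fixed order of the vertices. Let each horizontal segment end half a unit after the last anchor that it reached before. By~\eqref{eq:meet}, the graph is unchanged. We may therefore allow horizontal segments of length zero, and we assume from now on that anchors are distinct and depths are distinct.

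Write $u\prec v$ if $x(u)<x(v)$, and $u\to v$ if moreover $u$ and $v$ are adjacent. Thus $u\to v$ implies $d(u)<d(v)$. A vertex $v$ is a \emph{sink} if $u\to v$ for all its neighbours $u$. The next observation is all the geometry we need. Part~(b) is one of the two forbidden patterns of~\cite{jt}.

\begin{observation}\label{obs}
Suppose that $u\to w$.
\begin{enumerate}
\item[(a)] If $u\prec v\prec w$, then $u$ and $v$ are adjacent if and only if $d(u)<d(v)$.
\item[(b)] If $u\to u'\to v$ and $u$ is not adjacent to $v$, then $w\prec v$.
\end{enumerate}
\end{observation}

\begin{proof}
Part~(a) follows from~\eqref{eq:meet}, as $x(v)<x(w)\leq r(u)$. In~(b) we have $u\prec v$, $d(u)<d(v)$ and $v\neq w$, and~(a) rules out $v\prec w$.
\end{proof}

We first show that a reduction may prescribe sinks.

\begin{proposition}\label{prop:sinks}
Let $S$ be an independent set of a graph $G$. Obtain $H$ from $G$ by replacing each $b\in S$ with a $5$-cycle $Q_b$, all of whose vertices are joined to all the neighbours of $b$. Then $H$ is a grounded \LS-graph if and only if $G$ has a representation in which every vertex of $S$ is a sink.
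\end{proposition}

\begin{proof}
Given a representation of $H$, keep from each $Q_b$ only the vertex with the rightmost anchor, and call it $b$. The result represents $G$. Suppose that $b\to w$ for some $b\in S$. Then $v\to w$ for all $v\in Q_b$. Since $Q_b$ is an odd cycle, its arrows cannot alternate, so it contains a path $u\to u'\to v$. The vertices $u$ and $v$ are not adjacent, and Observation~\ref{obs}(b) gives $w\prec v$, contradicting $v\to w$.

Conversely, take a normal representation of $G$ in which the vertices of $S$ are sinks. The five shapes
\[
(x,r,d)=(1,5,3),\ (3,3,4),\ (2,4,1),\ (4,5,2),\ (5,5,5)
\]
represent a $5$-cycle, in this cyclic order. Replace each $b\in S$ by the five shapes $\bigl(x(b)+\frac{x}{20},\,x(b)+\frac{r}{20},\,d(b)+\frac{d}{20}\bigr)$. They represent $Q_b$. By~\eqref{eq:meet}, a shape $u$ outside $Q_b$ meets all of them if $u\to b$, and none of them otherwise.
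\end{proof}

\subsection{The reduction}

We start from the following $\NP$-complete problem~\cite{gj}.

\Pb{3-Sat}{A formula $\varphi$ with variables $X_1,\ldots,X_n$ and clauses $C_1,\ldots,C_m$, each clause consisting of three literals on distinct variables.}{Does some truth assignment satisfy all the clauses?}

Add a variable $X_{n+1}$ that occurs in no clause. The literals $X_i$ and $\bar X_i$ have \emph{index} $i$. We build a graph $G$ with three kinds of vertices: rows, columns and helpers. Rows and columns are labelled by pairs of integers.

\begin{enumerate}
\item Each literal $\ell$, of index $i\in[n+1]$, has a \emph{row} $a_\ell$ with label $(i,m+2)$. For every clause $C_j$ containing $\ell$, it also has a row $a_{\ell,j}$ with label $(i,j)$. Two rows are adjacent if and only if they belong to different literals.

\item Let $C_j$ have literals $\ell_1,\ell_2,\ell_3$ with indices $i_1>i_2>i_3$, and put $i_0=n+1$. The clause has four \emph{columns} $t_0,t_1,t_2,t_3$, where $t_k$ has label $(i_k,j)$. One further column $z$ has label $(n+1,m+1)$. A row labelled $(i,j)$ is adjacent to a column labelled $(i',j')$ if and only if
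\begin{equation}\label{eq:rule}
i\leq i',\qquad j\geq j'\qquad\text{and}\qquad (i,j)\neq(i',j').
\end{equation}

\item Each clause has five \emph{helpers} $p,q,e,f,s$. Join both $p$ and $q$ to the four columns of the clause, and add the two paths $(p,e,t_1)$ and $(q,s,f,t_2)$.
\end{enumerate}

There are no other edges. We omit $j$ from the names $t_k,p,q,e,f,s$, since we look at one clause at a time. Let $S$ consist of all the columns and the helper $s$ of each clause. This is an independent set.

\subsection{The proofs}

\begin{proposition}\label{prop:sat-to-rep}
If $\varphi$ is satisfiable, then $G$ has a representation in which every vertex of $S$ is a sink.
\end{proposition}

\begin{proof}
Fix a satisfying assignment, with any value for $X_{n+1}$, and call a row true or false according to its literal. Take disjoint intervals $B_0,\ldots,B_{m+2}$ from left to right on the ground line. The rows will be anchored in $B_0$, the columns and helpers of $C_j$ in $B_j$, and $z$ in $B_{m+1}$. The vertices of $S$ get horizontal segments of length zero, so they are sinks and their shapes are pairwise disjoint. With $\varepsilon=1/(4m+8)$, a vertex labelled $(i,j)$ gets depth
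\[
i-j\varepsilon\ \text{ (true row)},\qquad
i-(j+\tfrac12)\varepsilon\ \text{ (column)},\qquad
i-\tfrac12-j\varepsilon\ \text{ (false row)}.
\]
The first two values lie in $[i-\frac14,i)$ and the third in $[i-\frac34,i-\frac12)$. All helpers get depths below $\frac14$.

\medskip\noindent\emph{Helpers.} In each clause choose one true literal $\ell_k$. Start from the order $t_0,t_1,t_2,t_3$ and move $t_k$ to the front. Insert the helpers as in the table, and let each of $p,q,e,f$ end at its rightmost neighbour in $G$. See Figure~\ref{fig:clause}.
\[
\begin{array}{c|c|c|l}
k&\text{anchors, left to right}&\text{increasing depth}&\text{helpers $uv$ with $x(u)<x(v)\leq r(u)$}\\ \hline
1&p\ e\ q\ t_1\ t_0\ f\ t_2\ s\ t_3& f\ q\ s\ p\ e& pe,\ qs,\ fs;\quad pq,\ pf,\ ps,\ eq,\ qf\\
2&q\ f\ s\ p\ t_2\ t_0\ e\ t_1\ t_3& p\ e\ f\ q\ s& pe,\ qs,\ fs;\quad qf,\ qp,\ qe,\ fp\\
3&q\ p\ t_3\ t_0\ e\ t_1\ f\ t_2\ s& f\ p\ e\ q\ s& pe,\ qs,\ fs;\quad qp,\ qe,\ qf,\ pf
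\end{array}
\]
Among the listed pairs $uv$, exactly $pe$, $qs$ and $fs$ have $d(u)<d(v)$, so these are the pairs of helpers that meet. The helpers $p$ and $q$ meet all four columns, $e$ meets only the column $t_1$, and $f$ only the column $t_2$. Helpers stay within their interval $B_j$. They miss the rows, which are deeper and are anchored further left.

\medskip\noindent\emph{Two rows.} The rows of each literal are consecutive when all rows are sorted by depth. Anchor these groups in $B_0$ from left to right by increasing depth, but order the rows within each group by decreasing depth. All rows will extend beyond $B_0$, so two of them meet exactly when they belong to different literals.

\medskip\noindent\emph{A row and a column.} Let a row labelled $(i,j)$ end at the right end of $B_j$, with one exception: a false row $a_{\ell,j}$ ends just before the column that has the same label. Consider a row $(i,j)$ and a column $(i',j')$. If $j<j'$ the row is too short to meet the column, and if $i>i'$ it is too deep. If the labels are equal, a true row is too deep and a false row is too short.

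In the remaining case~\eqref{eq:rule} holds, and the row is shallower than the column. It plainly reaches the column unless it is false and $j=j'$. In that event the row ends just before some $t_h$, and the column is one of $t_0,\ldots,t_{h-1}$. As $\ell_h$ is false, $t_h$ was not moved to the front, so these columns lie to its left and the row reaches them too.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=0.46cm,y=0.4cm,font=\small]
\begin{scope}
\draw[gray] (0.4,0)--(9.7,0);
\foreach \a/\k in {4/1,5/0,7/2,9/3}
  \draw[very thick] (\a,0) node[above]{$t_{\k}$} -- (\a,-6);
\foreach \a/\b/\c/\n in {1/9/4/p,2/4/5/e,3/9/2/q,6/8/1/f,8/8/3/s}
  \draw[blue] (\a,0) node[above]{$\n$} -- (\a,-\c) -- (\b+0.4,-\c);
\node at (5,-7) {$k=1$};
\end{scope}
\begin{scope}[xshift=5.2cm]
\draw[gray] (0.4,0)--(9.7,0);
\foreach \a/\k in {5/2,6/0,8/1,9/3}
  \draw[very thick] (\a,0) node[above]{$t_{\k}$} -- (\a,-6);
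\foreach \a/\b/\c/\n in {1/9/4/q,2/5/3/f,3/3/5/s,4/9/1/p,7/8/2/e}
  \draw[blue] (\a,0) node[above]{$\n$} -- (\a,-\c) -- (\b+0.4,-\c);
\node at (5,-7) {$k=2$};
\end{scope}
\begin{scope}[xshift=10.4cm]
\draw[gray] (0.4,0)--(9.7,0);
\foreach \a/\k in {3/3,4/0,6/1,8/2}
  \draw[very thick] (\a,0) node[above]{$t_{\k}$} -- (\a,-6);
\foreach \a/\b/\c/\n in {1/9/4/q,2/8/2/p,5/6/3/e,7/9/1/f,9/9/5/s}
  \draw[blue] (\a,0) node[above]{$\n$} -- (\a,-\c) -- (\b+0.4,-\c);
\node at (5,-7) {$k=3$};
\end{scope}
\end{tikzpicture}
\caption{A clause whose chosen true literal is $\ell_k$. The columns (thick) continue down to the rows. Horizontal segments are slightly lengthened for legibility.}
\label{fig:clause}
\end{figure}

\begin{proposition}\label{prop:rep-to-sat}
If $G$ has a representation in which every vertex of $S$ is a sink, then $\varphi$ is satisfiable.
\end{proposition}

\begin{proof}
Declare a literal $\ell$ false if $a_\ell\to a_{\bar\ell}$, and true otherwise. These two rows are adjacent, so this is a truth assignment. Suppose that all three literals of a clause $C_j$ are false. Below, (a) and (b) refer to Observation~\ref{obs}.

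\medskip\noindent\emph{The columns appear in order.} Let $k\in[3]$, $\ell=\ell_k$ and $a=a_{\ell,j}$. By~\eqref{eq:rule}, the rows $a_\ell$ and $a_{\bar\ell}$ are adjacent to $t_0,\ldots,t_k$ and $z$, while $a$ is adjacent to $t_0,\ldots,t_{k-1}$ but to neither $t_k$ nor $z$. All these edges point to the columns.

If $a_{\bar\ell}\to a$, then (b) applied to $a_\ell\to a_{\bar\ell}\to a$ gives $t_0\prec a$, contradicting $a\to t_0$. Hence $a\to a_{\bar\ell}$. Now (b) applied to $a\to a_{\bar\ell}\to t_k$ and to $a\to a_{\bar\ell}\to z$ gives $t_{k-1}\prec t_k$ and $t_{k-1}\prec z$. Thus
\[
t_0\prec t_1\prec t_2\prec t_3\qquad\text{and}\qquad t_2\prec z.
\]

\noindent\emph{The helpers $e$ and $s$ lie between $t_0$ and $t_3$.} The row $y=a_{X_{n+1}}$ is adjacent to $t_0$ and $z$, but not to $t_1$ or $t_2$. By~(a), both $d(t_1)$ and $d(t_2)$ are smaller than $d(y)$, which is smaller than $d(t_0)$. As $e\to t_1$, we get $d(e)<d(t_0)$. Since $e$ is not adjacent to $t_0$, (a) rules out $e\prec t_0$. So $t_0\prec e\prec t_1$, and in the same way $t_0\prec f\prec t_2$.

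Next, $p\prec t_0\prec f\prec t_3$, and $p$ is adjacent to $t_3$ but not to $f$. So (a) gives $d(f)<d(p)<d(t_3)$. Since $f\to s$ and $f$ is not adjacent to $t_3$, (a) rules out $t_3\prec s$. Hence $t_0\prec f\prec s\prec t_3$.

\medskip\noindent\emph{The contradiction.} Both $p$ and $q$ point to $t_0$ and to $t_3$, so (a) compares their depths with those of $e$ and $s$. As $e$ is adjacent to $p$ but not to $q$, and $s$ is adjacent to $q$ but not to $p$, we obtain
\[
d(p)<d(e)<d(q)<d(s)<d(p).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L}]
A normal representation is a certificate that can be checked in polynomial time, so the problem is in $\NP$. Given $\varphi$, we build $G$ and $S$, and then the graph $H$ of Proposition~\ref{prop:sinks}, in polynomial time. By Propositions~\ref{prop:sinks}, \ref{prop:sat-to-rep} and~\ref{prop:rep-to-sat}, $H$ is a grounded \LS-graph if and only if $\varphi$ is satisfiable.
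\end{proof}

\section{Proof of Theorem~\ref{thm:stab}}\label{sec:stab}

As in~\cite{cg,cgr}, the starting point is a problem that Auer \& Glei{\ss}ner~\cite{ag} proved to be $\NP$-hard.

\Pb{Planar Hamiltonian Path Completion (PHPC)}{A planar graph $G$.}{Does some planar graph that contains $G$ as a subgraph have a Hamiltonian path?}

\subsection{The reduction}

We may assume that $G$ has an edge. Fix an integer $h\geq0$. Following~\cite{cg}, obtain $G^*$ by subdividing each edge of $G$ with $2h+3$ new vertices, and then adding an \emph{apex} adjacent to exactly the original vertices of $G$.

\subsection{The proofs}

\begin{proposition}\label{prop:forward}
For every yes-instance $G$ of \textup{PHPC}, the graph $G^*$ is a \StabGIG.
\end{proposition}

\begin{proof}
If $G$ is a subgraph of $F$, then $G^*$ is an induced subgraph of $F^*$. We may therefore assume that $G$ itself has a Hamiltonian path $v_1,\ldots,v_n$.

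\medskip\noindent\emph{Intervals.} We first give each edge $v_iv_j$ an interval $[\alpha,\beta]$ with $\{\lceil|\alpha|\rceil,\lceil|\beta|\rceil\}=\{i,j\}$, so that the endpoints are distinct non-integers and any two intervals are nested or disjoint.

In a polygonal plane drawing of $G$, surround the path by a thin disc whose boundary is crossed by each remaining edge exactly twice, once near each end. Walk around this boundary, first from $v_n$ to $v_1$ along one side of the path and then back along the other side. Assign increasing real numbers to the crossings, taking the number of a crossing near $v_i$ from $(-i,-i+1)$ on the first side and from $(i-1,i)$ on the second. The two numbers of an edge bound its interval. The edges are disjoint outside the disc, so the crossings of two edges do not alternate, and their intervals are nested or disjoint. Finally, give each path edge $v_iv_{i+1}$ an interval $[i-\delta,i+\delta]$, where $0<\delta<\frac12$ is so small that it contains no endpoint of another interval.

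\medskip\noindent\emph{Segments.} Represent the apex by $\{0\}\times[0,n]$ and $v_i$ by $[-i,i]\times\{i\}$. For an edge with interval $[\alpha,\beta]$, choose $\alpha=\alpha_0<\dots<\alpha_h$ so that $[\alpha,\alpha_h]$ contains no integer and no endpoint other than $\alpha$. Represent its subdivision vertices by the $2h+3$ segments of the polygonal line
\[
(\alpha,\lceil|\alpha|\rceil),\quad
(\alpha_0,\alpha_0),\ (\alpha_1,\alpha_0),\ (\alpha_1,\alpha_1),\ \ldots,\ (\alpha_h,\alpha_h),\quad
(\beta,\alpha_h),\quad (\beta,\lceil|\beta|\rceil).
\]
As in~\cite{cgr}, this is a $\sqcup$-shape with a staircase of $h$ steps in one corner. Two of its segments meet only if they are consecutive. See Figure~\ref{fig:stab}. The line $y=x$ meets the last segment at $(\beta,\beta)$, and all the others at an endpoint. It also contains an endpoint of the apex segment and of each $v_i$.

It remains to check what else such a polygonal line meets.
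\begin{itemize}
\item Its outer vertical segment at abscissa $c\in\{\alpha,\beta\}$ meets $v_i$ exactly when $|c|\leq i\leq\lceil|c|\rceil$, that is, when $i=\lceil|c|\rceil$. Its other segments contain no point of integer height, and so meet no $v_i$.
\item It misses the apex, since it can meet the $y$-axis only at $(0,\alpha_h)$, and only if $\alpha_h<0$.
\item It misses the polygonal line of any other edge. This is clear if the two intervals are disjoint. If they are nested, let $[\alpha,\beta]$ be the outer one. The inner line lies in the region $\alpha_h<x<\beta$, $y>\alpha_h$, which the outer line avoids.\qedhere
\end{itemize}
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.72,font=\small]
\draw[dashed,gray] (-2.9,-2.9)--(4.5,4.5) node[right]{$y=x$};
\draw[very thick,red] (0,0)--(0,4) node[above]{apex};
\foreach \k in {1,2,3,4}
  \draw[very thick] (-\k,\k) node[left]{$v_{\k}$} -- (\k,\k);
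\foreach \a/\ta/\b/\tb in {-2.5/3/-0.65/1,-0.3/1/3.75/4,1.5/2/3.5/4,0.8/1/1.2/2,1.8/2/2.2/3,2.8/3/3.2/4}
  \draw[blue] (\a,\ta)--(\a,\a)--(\b,\a)--(\b,\tb);
\end{tikzpicture}
\caption{The representation of $G^*$ for $G=K_4$ and $h=0$.}
\label{fig:stab}
\end{figure}

The converse is proved in~\cite{cg} for all $1$-string representations. For segments, a few lines suffice.

\begin{proposition}\label{prop:backward}
If $G^*$ has a grid intersection representation, then $G$ is a yes-instance of \textup{PHPC}.
\end{proposition}

\begin{proof}
Say that the apex segment is vertical. The original vertices are then disjoint horizontal segments, and we name them $v_1,\ldots,v_n$ in their order along the apex. For each $i<n$, a piece of the apex segment is an arc from $v_i$ to $v_{i+1}$. For each edge $v_iv_j$ of $G$, the segments of its subdivision vertices contain an arc from $v_i$ to $v_j$. The interiors of all these arcs avoid one another and the segments $v_1,\ldots,v_n$. Contracting each segment $v_i$ to a point thus yields a planar multigraph that contains both $G$ and the path $v_1,\ldots,v_n$.
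\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
The graph $G^*$ is built in polynomial time, so Propositions~\ref{prop:forward} and~\ref{prop:backward} give $\NP$-hardness.

We turn to membership in $\NP$. If the stabbing line is axis-parallel, each segment perpendicular to it has at most one neighbour. The graphs represented in this way are exactly the disjoint unions of stars and isolated vertices, which we accept directly. Otherwise, a map $(x,y)\mapsto(x,\lambda y+\mu)$ takes the line to $y=x$. Whether a segment meets another segment, or this line, then depends only on comparisons between coordinates. Replacing each coordinate by its rank among all the values used on either axis gives a certificate of polynomial size.
\end{proof}

Deleting the apex from $G^*$ leaves a planar graph, so $G^*$ is an \emph{apex graph}. Its shortest cycles consist of the apex and one subdivided edge, and have length $2h+6$. This gives the restricted form of Theorem~\ref{thm:stab} obtained in~\cite{cgr}, where the girth was at least $10$. Only even girths matter, because every \StabGIG{} is bipartite.

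\begin{corollary}
For every even $g\geq6$, it is $\NP$-complete to decide whether an apex graph of girth exactly $g$ is a \StabGIG.
\end{corollary}

\section{Conclusion}\label{sec:conc}

We have reproved both theorems of~\cite{cgr} without classifying the representations of any gadget. The proof of Theorem~\ref{thm:L} owes its brevity partly to odd cycles: they prescribe the sinks, and the edges between rows make a separate variable gadget unnecessary. The graphs constructed for that theorem in~\cite{cgr} are not bipartite either, so neither proof answers the following.

\begin{question}
Is it $\NP$-hard to decide whether a bipartite graph is a grounded \LS-graph?
\end{question}

\end{document}
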